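# The inverse Henderson problem for bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Is a prescribed pair correlation that of a quantum system at equilibrium, for a suitable two-body interaction? Henderson showed in 1974 that there is at most one such interaction. We answer the existence question for $N$ bosons in a periodic box, at every temperature including zero. In dimension at most three, a pair distribution comes from a square integrable interaction if and only if it belongs to $\mathrm H^2$ and is a marginal of an $N$-particle probability distribution bounded from below by a positive constant. The interaction depends continuously on the data and has exactly two fewer Sobolev derivatives. We also treat pair densities depending on both positions: in any dimension, every smooth pair density which is such a marginal comes from a unique integrable potential.

## 1. Introduction

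Consider $N$ identical quantum particles at equilibrium, interacting through a pair potential $w$, and let $g$ be the distribution of the relative position of two of them. If $g$ is prescribed, does there exist a potential $w$ which produces it?

This is known as the inverse Henderson problem. It arises whenever an effective interaction is fitted to a measured or simulated pair correlation. Henderson [8] observed that the Gibbs variational principle determines $w$ up to a constant, for classical and quantum fluids alike. For classical particles, existence is well studied. It was proved in finite volume by Chayes and Chayes [2] in the grand canonical ensemble and by Navrotskaya [13] in the canonical one. Koralov [10] proved it for infinite lattice gases at low density. Uniqueness in the thermodynamic limit is treated in [5].

In quantum mechanics, the same question is the $v$-representability problem of pair density functional theory [18]. Garrigue [6] proved the corresponding Hohenberg–Kohn uniqueness theorems, both for potentials $w(x,y)$ and for an external potential together with an interaction $w(x-y)$. Existence theorems are available when only the *one-body* density is prescribed. They were obtained on lattices by Chayes, Chayes and Ruskai [3], for one-particle thermal states on the circle by Méhats and Pinaud [12], and for many particles on the circle by Sutter, Penz, Ruggenthaler, van Leeuwen and Giesbertz [16, 17]. In the last three works the potential is a distribution. To our knowledge, no general existence theorem for the *interaction* of a continuous quantum system was known, in any dimension.

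The difficulty is already visible at zero temperature. If $P$ is the joint density of the positions and $W$ the total potential, the classical relation $W=-T\log P+\text{constant}$ is replaced by
$$W=E+\frac{\Delta\sqrt P}{\sqrt P}.$$
This expression contains two derivatives of $\sqrt P$, whereas the energy controls only one. Moreover, a bound on $W$ weighted by $P$ does not directly bound $w$, because the contributions of different pairs could cancel where $P$ is concentrated.

We overcome these two difficulties for bosons on a torus. Theorem 2.1 describes all the pair distributions produced by square integrable potentials in dimension $d\le3$, a class which contains the Coulomb singularity when $d=3$. Theorem 2.2 reconstructs a potential $w(x,y)$ from a smooth pair density in any dimension. Neither result requires a smallness assumption.

Section 2 contains the statements, and Section 3 collects properties of the direct problem. In Section 4 we solve a penalized problem and estimate its solution. The two theorems are proved in Sections 5 and 6. Fermions, hard cores and the thermodynamic limit are not covered here and are natural next questions.

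## 2. Notations and main results

Fix $N\ge2$, $d\ge1$ and a temperature $T\ge0$. Set $\Omega=\mathbb R^d/\mathbb Z^d$, $M=\Omega^N$ and $n=dN$. Points of $M$ are written $X=(x_1,\dots,x_N)$. Let $\mathfrak H\subset L^2(M)$ be the subspace of functions which are symmetric under permutations of the $x_i$. A norm without subscript is an $L^2$ norm.

A *state* is a nonnegative operator $\Gamma=\sum_j\lambda_j|\psi_j\rangle\langle\psi_j|$ on $\mathfrak H$ with trace one, extended by zero on $\mathfrak H^\perp$. We set
$$P_\Gamma=\sum_j\lambda_j|\psi_j|^2,\qquad K(\Gamma)=\sum_j\lambda_j\|\nabla\psi_j\|^2,\qquad \mathcal E(\Gamma)=K(\Gamma)+T\sum_j\lambda_j\log\lambda_j .$$
We only consider states with $K(\Gamma)<\infty$. Their entropy is finite by Lemma 3.1.

Let $W\in L^1(M)$ be real and symmetric. An *equilibrium state* for $W$ is a minimizer of
$$\mathcal E(\Gamma)+\int_MWP_\Gamma\qquad\text{among the states with }\int_M|W|P_\Gamma<\infty. \tag{2.1}$$
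For the potentials constructed below, it is given in terms of $H=-\Delta+W$ on $\mathfrak H$ by
$$\Gamma=\frac{e^{-H/T}}{\operatorname{Tr}e^{-H/T}}\quad(T>0),\qquad\Gamma=|\psi_0\rangle\langle\psi_0|\quad(T=0), \tag{2.2}$$
where $\psi_0$ is the ground state.

We consider two sets of observed variables $\pi_\alpha(X)$.

**(A)** Here $d\le3$, and $\pi_\alpha(X)$ runs over the positions $x_i$ and the differences $x_i-x_j$, $i<j$. A *family* $h=(h_\alpha)$ assigns the same real function on $\Omega$ to all positions, and the same real even function to all differences.

**(B)** Here $d$ is arbitrary, and $\pi_\alpha(X)$ runs over the pairs $(x_i,x_j)$, $i<j$. A *family* assigns the same real symmetric function on $\Omega^2$ to all pairs.

For families we write
$$\langle h,h'\rangle=\sum_\alpha\int h_\alpha h'_\alpha,\qquad\|h\|^2=\langle h,h\rangle,\qquad W_h=\sum_\alpha h_\alpha\circ\pi_\alpha .$$
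A family has *zero mean* if each $h_\alpha$ does. Potentials are denoted $u=(v,w)$ in (A) and $u=w$ in (B), so that respectively
$$W_u=\sum_iv(x_i)+\sum_{i<j}w(x_i-x_j),\qquad W_u=\sum_{i<j}w(x_i,x_j).$$

Let $\mathcal M_\alpha f$ be the image under $\pi_\alpha$ of a function or measure $f$ on $M$. If $f$ is symmetric, its marginals form a family $\mathcal Mf$, and
$$\int_MW_h\,f=\langle h,\mathcal Mf\rangle,\qquad\mathcal M_\alpha\Delta f=c_\alpha\Delta\mathcal M_\alpha f, \tag{2.3}$$
where $c_\alpha=2$ for a difference and $c_\alpha=1$ otherwise. In (A), $\mathcal MP_\Gamma=(\rho,g)$ consists of the one-body density and the pair distribution. In (B), it is the pair density $\rho_2$. All of them have integral one.

A family $p$ is *$\delta$-realizable* if $p=\mathcal M\mu$ for a symmetric probability measure $\mu\ge\delta\,dX$ on $M$. It is *strictly realizable* if this holds for some $\delta>0$. This is a strict form of the classical $N$-representability condition, for which see [4].

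**Theorem 2.1.** *Consider setting (A). Let $\mathcal U$ be the space of zero mean families $u=(v,w)$ in $L^2$, and let $\mathcal P$ be the set of strictly realizable families $p=(\rho,g)$ in $\mathrm H^2$. For $u\in\mathcal U$, let $\Gamma_u$ be the equilibrium state for $W_u$, and set $p[u]=\mathcal MP_{\Gamma_u}$.*

*(i) The map $u\mapsto p[u]$ is a homeomorphism from $\mathcal U$ onto $\mathcal P$, for the $L^2$ and $\mathrm H^2$ topologies.*

*(ii) If $p[u]$ is $\delta$-realizable and $\|p[u]\|_{\mathrm H^2}\le B$, then $\|u\|\le C(N,d,T,\delta,B)$.*

*(iii) For every $s\ge0$, one has $u\in\mathrm H^s$ if and only if $p[u]\in\mathrm H^{s+2}$.*

**Theorem 2.2.** *Consider setting (B), and let $\rho_2\in C^\infty(\Omega^2)$ be strictly realizable. There is a unique symmetric $w\in L^1(\Omega^2)$ with zero mean such that $W=W_w$ has an equilibrium state with pair density $\rho_2$. It belongs to $L^{4/3}$ if $d\le3$, and to $L^r$ for all $r<d/(d-1)$ if $d\ge4$.*

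*Moreover, the form*
$$Q_W(\phi)=\int_M|\nabla\phi|^2+W|\phi|^2,\qquad\phi\in C^\infty(M)\cap\mathfrak H,$$
*is bounded from below and closable. The associated operator $H$ has a simple ground state, which is positive almost everywhere and belongs to $\mathrm H^2(M)$. The equilibrium state is unique and is given by (2.2).*

In both theorems, it follows from (2.1) that the equilibrium state is the unique minimizer of $\mathcal E$ among the states with the prescribed marginals.

**Remark 2.3.** Henderson's original problem is the case $v=0$. Suppose that $g\in\mathrm H^2$ is the law of $x_1-x_2$ under a symmetric probability measure $\mu\ge\delta\,dX$. Averaging $\mu$ over simultaneous translations of all the particles shows that $(1,g)\in\mathcal P$. If $(v,w)$ produces these data, so does $(v(\cdot+a),w)$ for every $a$, and injectivity forces $v=0$. The functions $g$ just described are therefore exactly the pair distributions of the Hamiltonians $-\Delta+\sum_{i<j}w(x_i-x_j)$ with $w\in L^2$.

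**Remark 2.4.** The range $\mathcal P$ is convex and independent of the temperature. It contains the marginals of every classical Gibbs density proportional to $e^{-W_h}$ with $h\in\mathrm H^2$, whatever the size of $h$. Indeed, such a density is bounded from below and belongs to $\mathrm H^2(M)$, because $\mathrm H^2(\Omega)\subset L^\infty\cap W^{1,4}$. On the other hand, for $N\ge3$ positivity of $g$ is not sufficient, since realizability implies $1+(N-1)\hat g(k)\ge0$.

*Outline of the proofs.* We replace the constraint by a quadratic penalization, a device used for the one-body density in [12]. This gives a smooth potential satisfying $p[u]=p+\varepsilon u$. As in [3, 16], the possibility of perturbing the data gives a first, weak bound on $u$.

We then test the equilibrium equation in the direction of the heat flow, in the spirit of [11]. The Laplacian commutes with marginals, so the potential term involves only the data and a term of favourable sign. The kinetic term controls two derivatives of the kernel of $\sqrt\Gamma$, by an inequality of Jüngel–Matthes [9] and Gianazza–Savaré–Toscani [7]. This requires the kernel to be positive, and it is where Bose statistics is needed.

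It remains to separate the contributions of the different pairs. In (A), each pair potential is bounded from below by a multiple of the kinetic energy. This first controls the positive parts of all the potentials, and then their negative parts. In (B), we isolate one pair by differentiating $W$ in both of its variables.

## 3. Basic properties of the entropy and of the equilibrium states

We first record a property of setting (A). With the convention $x_0=0$, the $\pi_\alpha(X)$ are the differences along the edges of the complete graph on $\{0,\dots,N\}$. Any two distinct edges belong to a spanning tree, and $X$ is recovered from the differences along such a tree by additions and subtractions. Hence, for $\alpha\ne\beta$, there is a linear measure preserving automorphism of $M$ of the form
$$X\mapsto(y,y',z),\qquad y=\pi_\alpha(X),\quad y'=\pi_\beta(X). \tag{3.1}$$
In particular, $\pi_\alpha(X)$ and $\pi_\beta(X)$ are independent and uniformly distributed under $dX$.

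**Lemma 3.1.** *Let $\theta=n/(n+1)$. Every state satisfies*
$$\sum_j\lambda_j^\theta+\sum_j\lambda_j\log^2\lambda_j\le C(1+K(\Gamma))^\theta,\qquad\mathcal E(\Gamma)\ge\tfrac12K(\Gamma)-C.$$

*Proof.* Let $(e_k)$ be the Fourier basis of $L^2(M)$. Set $a_k=1+4\pi^2|k|^2$ and $\gamma_k=(e_k,\Gamma e_k)$. The Jensen and Hölder inequalities give
$$\operatorname{Tr}\Gamma^\theta\le\sum_k\gamma_k^\theta\le\Big(\sum_ka_k\gamma_k\Big)^\theta\Big(\sum_ka_k^{-n}\Big)^{1-\theta}=C(1+K(\Gamma))^\theta .$$
The other bounds follow from $\lambda|\log\lambda|+\lambda\log^2\lambda\le C\lambda^\theta$ on $[0,1]$. ∎

**Lemma 3.2.** *(i) There is a linear map $L$ from zero mean families to symmetric zero mean functions on $M$, bounded for the $L^\infty$ and $\mathrm H^1$ norms, such that $\mathcal MLh=h$.*

*(ii) If $p$ is smooth and $\delta$-realizable, then $p=\mathcal MP_1$ for a smooth symmetric probability density $P_1\ge\delta/2$. In (A), $\|P_1\|_{\mathrm H^1}$ is bounded in terms of $\delta$ and a bound on $\|p\|_{\mathrm H^2}$.*

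*Proof.* In (A), take $Lh=W_h$ and use (3.1). In (B), take
$$Lh=\sum_{i<j}h(x_i,x_j)-(N-2)\sum_i\int_\Omega h(x_i,y)\,dy .$$
For (ii), let $\mu\ge\delta\,dX$ realize $p$, and set
$$p^t=\mathcal M(e^{t\Delta}\mu),\qquad P_1=e^{t\Delta}\mu+L(p-p^t).$$
By (2.3), $p^t_\alpha=e^{c_\alpha t\Delta}p_\alpha$. Hence $p^t\to p$ uniformly, and $P_1\ge\delta/2$ for small $t$. In (A),
$$\|p-p^t\|_\infty\le C\|p-p^t\|_{\mathrm H^{7/4}}\le Ct^{1/8}\|p\|_{\mathrm H^2},$$
so the choice of $t$ and the norm of $P_1$ have the stated dependence. ∎

**Lemma 3.3.** *Let $u\in L^2$ in setting (A), or $u\in L^\infty$ in setting (B), and let $H=-\Delta+W_u$.*

*(i) The operator $H$ is self-adjoint on $\mathrm H^2(M)$, and $H\ge-\frac12\Delta-C$ uniformly on bounded sets of potentials. Its lowest eigenvalue $E$ on the whole of $L^2(M)$ is simple. The eigenfunction $\psi_0$ is symmetric and bounded from below by a positive constant.*

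*(ii) Formula (2.2) defines the unique equilibrium state $\Gamma_u$. The minimal value $\mathcal F(u)$ of (2.1) satisfies $\mathcal F(u)\le E$.*

*(iii) If $u_k\to u$ weakly in $L^2$, respectively weakly-$*$ in $L^\infty$, then $\mathcal F(u_k)\to\mathcal F(u)$ and $p[u_k]\to p[u]$ in $L^1$.*

*(iv) The kernel $\Psi(X,Y)$ of $\sqrt{\Gamma_u}$ is bounded from below by a positive constant. If $u\in W^{k,\infty}$, then $\Psi$ and $P_{\Gamma_u}$ are of class $C^{k+1}$.*

*Proof. Step 1: the operator.* Multiplication by $W=W_u$ is bounded from $\mathrm H^{7/4}(M)$ to $L^2(M)$, uniformly on bounded sets of potentials. In (A) this is Lemma A.2 (i). The Kato–Rellich theorem gives self-adjointness and the lower bound, and the resolvent is compact.

For a sequence as in (iii), the bounded operators $(W_{u_k}-W)(1-\Delta)^{-7/8}$ tend weakly to zero. Composing with compact operators on both sides, we see that $(1-\Delta)^{-1}(W_{u_k}-W)(1-\Delta)^{-1}$ tends to zero in norm. The resolvent identity then gives norm resolvent convergence.

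*Step 2: positivity.* We claim that the kernel of $e^{-tH}$ on $L^2(M)$ is bounded from below by a positive constant, for each $t>0$. For bounded $W$ this follows by comparison with the free heat kernel $k_t$. In (A), suppose first that $u$ is smooth. The Feynman–Kac formula and Jensen's inequality give
$$e^{-tH}(X,Y)\ge k_t(X,Y)\exp\Big(-\frac1{k_t(X,Y)}\int_0^t\!\!\int_Mk_s(X,X')|W(X')|k_{t-s}(X',Y)\,dX'ds\Big).$$
The double integral is at most $C_t\int_0^{t/2}\|e^{s\Delta}|W|\|_\infty ds$, and $\|e^{s\Delta}|W|\|_\infty\le C(1+s^{-3/4})\|u\|$. The resulting lower bound depends only on $t$ and $\|u\|$, so it extends to $u\in L^2$ by Step 1.

By the Perron–Frobenius theorem [14, Section XIII.12], $E$ is simple and $\psi_0$ can be chosen positive. It is therefore symmetric, and $\psi_0=e^Ee^{-H}\psi_0\ge c>0$. For $T=0$ we have $\Psi=\psi_0\otimes\psi_0$. For $T>0$, $\Psi$ is a positive multiple of $\sum_\sigma e^{-H/(2T)}(X,\sigma Y)$, where $\sigma$ runs over the permutations. In both cases $\Psi\ge c>0$.

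*Step 3: conclusion.* Item (ii) is the Gibbs variational principle if $T>0$ and the Rayleigh–Ritz principle if $T=0$. The eigenvalues of $H$ on $\mathfrak H$ satisfy
$$E_j\ge c\,j^{2/n}-C, \tag{3.2}$$
uniformly on bounded sets of potentials. Together with Step 1, this gives the convergence of $\mathcal F(u_k)$, and that of $\Gamma_{u_k}$ in operator norm. Since all traces equal one, the convergence holds in trace norm [15, Chapter 2], which proves (iii).

Finally, if $u\in W^{k,\infty}$, elliptic regularity bounds the $C^{k+1}$ norm of the $j$-th eigenfunction by a polynomial in $|E_j|$. By (3.2), the eigenfunction expansions of $\Psi$ and $P_{\Gamma_u}$ converge in $C^{k+1}$. ∎

From now on, $(E_j,\psi_j)_{j\ge0}$ denote the nondecreasing eigenvalues and real eigenfunctions of $H$ on $\mathfrak H$, with $E_0=E$. The numbers $\lambda_j$ are the corresponding eigenvalues of $\Gamma_u$, and $P=P_{\Gamma_u}$. With
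$$\Psi=\sum_j\sqrt{\lambda_j}\,\psi_j\otimes\psi_j,\qquad\Phi=\sum_j\sqrt{\lambda_j}\,(E_j-E)\,\psi_j\otimes\psi_j,$$
we have
$$P(X)=\int_M\Psi(X,Y)^2\,dY,\qquad(W-E)\Psi=\Delta\Psi+\Phi. \tag{3.3}$$
The potential and all derivatives act on the variable $X$.

## 4. A penalized problem

In this section $p$ is smooth and $\delta$-realizable, in either setting.

### 4.1. Existence of a solution

The equation below is the optimality condition for the penalized functional $\mathcal E(\Gamma)+\frac1{2\varepsilon}\|\mathcal MP_\Gamma-p\|^2$. We solve it through the dual problem.

**Proposition 4.1.** *For every $\varepsilon>0$, there is a smooth zero mean family $u$ such that*
$$p[u]=p+\varepsilon u. \tag{4.1}$$

*Proof. Step 1: a truncated problem.* By Lemma 3.3 (iii), the functional
$$\mathcal F(u)-\langle u,p\rangle-\frac\varepsilon2\|u\|^2$$
has a maximizer $u$ among the families with $|u_\alpha|\le m$. For a bounded family $h$ and $t>0$, the variational principle gives
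$$\langle h,p[u+th]\rangle\le\frac{\mathcal F(u+th)-\mathcal F(u)}t\le\langle h,p[u]\rangle .$$
The directional derivative of $\mathcal F$ is thus $\langle h,p[u]\rangle$. Consequently $\langle p[u]-p-\varepsilon u,\,h-u\rangle\le0$ whenever $|h_\alpha|\le m$. This means that $u_\alpha$ is the truncation of $(p_\alpha[u]-p_\alpha)/\varepsilon$ at the levels $\pm m$.

*Step 2: removal of the truncation.* Step 1 implies
$$-\|p\|_\infty/\varepsilon\le u_\alpha\le p_\alpha[u]/\varepsilon .$$
Hence $W_u\ge-a$ and $E\le\int_MW_u\le a$, with $a$ independent of $m$. Take $t=1/T$ if $T>0$, and $t=1$ otherwise. Since $\lambda_j\le e^{-t(E_j-E)}$,
$$P(X)\le e^{tE}e^{-tH}(X,X)\le e^{2at}k_t(X,X).$$
Thus $p[u]$ is bounded independently of $m$, and (4.1) holds for large $m$. Integrating (4.1) shows that $u$ has zero mean. Smoothness follows by iterating (4.1) and Lemma 3.3 (iv). ∎

### 4.2. Uniform estimates

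In what follows, constants are independent of $\varepsilon$. In setting (A), they depend only on $N,d,T,\delta$ and a bound on $\|p\|_{\mathrm H^2}$. For the solution of (4.1), write $W=W_u$ and
$$D=\iint_{M\times M}\Big(|\nabla^2\Psi|^2+\frac{|\nabla\Psi|^4}{\Psi^2}\Big).$$

**Proposition 4.2.** *The solution of (4.1) satisfies*
$$K(\Gamma_u)+\varepsilon\|u\|^2+|E|+\|\Phi\|\le C, \tag{4.2}$$
$$|\langle u,h\rangle|\le C\big(\|h\|_\infty+\|h\|_{\mathrm H^1}\big)\quad\text{for every smooth family }h, \tag{4.3}$$
$$D+\|W\Psi\|^2+\varepsilon\|\nabla u\|^2\le C+C\Big|\sum_\alpha c_\alpha\int u_\alpha\Delta p_\alpha\Big|. \tag{4.4}$$

*Proof. Step 1: energy estimates.* Let $P_1$ be given by Lemma 3.2. Choose $\kappa\in(0,1]$ so that $|Lh|\le\delta/4$ for every smooth zero mean family with $\|h\|_\infty+\|h\|_{\mathrm H^1}\le\kappa$. For such $h$, the function $\sqrt{P_1+Lh}$ is normalized and bounded in $\mathrm H^1$, and its square has marginals $p+h$. Using it as a trial function, we obtain
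$$\mathcal E(\Gamma_u)+\langle u,p\rangle+\varepsilon\|u\|^2=\mathcal F(u)\le E\le C+\langle u,p\rangle+\langle u,h\rangle. \tag{4.5}$$
Taking $h=0$ and using Lemma 3.1, we bound $K(\Gamma_u)+\varepsilon\|u\|^2$. Taking $\pm h$ gives (4.3) for zero mean families. It then holds for all smooth families, because $u$ has zero mean.

In particular $|\langle u,p\rangle|\le C$, so (4.5) bounds $|E|$. If $T=0$, then $\Phi=0$. If $T>0$, then $0\le E_j-E=T\log(\lambda_0/\lambda_j)\le T|\log\lambda_j|$, and Lemma 3.1 gives
$$\|\Phi\|^2=\sum_j\lambda_j(E_j-E)^2\le C .$$

*Step 2: second derivatives.* The kernel $\Psi$ is smooth and positive. By (3.3),
$$\frac12\int_MW\Delta P=\iint(\Delta\Psi+\Phi)\Big(\Delta\Psi+\frac{|\nabla\Psi|^2}\Psi\Big).$$
Applying Lemma A.1 for each $Y$, we see that the right-hand side is at least $cD-C\|\Phi\|D^{1/2}\ge\frac c2D-C$. On the other hand, (2.3) and (4.1) give
$$\int_MW\Delta P=\sum_\alpha c_\alpha\Big(\int u_\alpha\Delta p_\alpha-\varepsilon\|\nabla u_\alpha\|^2\Big).$$
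This proves the bound on $D+\varepsilon\|\nabla u\|^2$. Finally, $\|W\Psi\|\le\|\Delta\Psi\|+|E|+\|\Phi\|$ by (3.3). ∎

## 5. Reconstruction from the pair distribution

This section contains the proof of Theorem 2.1. We work in setting (A).

### 5.1. Separation of the potentials

**Proposition 5.1.** *For $\varepsilon$ small enough, the solution of (4.1) satisfies $\|u\|\le C$.*

*Proof.* Set
$$\Lambda^2=1+D+\|W\Psi\|^2+\varepsilon\|\nabla u\|^2 .$$
By (4.4), $\Lambda^2\le C(1+\|u\|)$. It is therefore enough to prove that $\|u\|\le C\Lambda$.

*Step 1: a lower bound for each potential.* The inequality $H\ge E$ holds on the whole of $L^2(M)$. Apply it to $\phi\circ\pi_\beta$, with $\phi\in\mathrm H^1(\Omega)$ real. The potentials $u_\alpha$ with $\alpha\ne\beta$ do not contribute, by (3.1) and because they have zero mean. Hence
$$-\int_\Omega u_\beta\phi^2\le2\int_\Omega|\nabla\phi|^2+C\int_\Omega\phi^2. \tag{5.1}$$

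*Step 2: the positive parts.* Write $\xi_\alpha=u_\alpha\circ\pi_\alpha=\xi_\alpha^+-\xi_\alpha^-$, and let $\|\cdot\|_P$ be the norm of $L^2(P\,dX)$. Note that $\|W\|_P=\|W\Psi\|\le\Lambda$. Since $W=\sum_\beta\xi_\beta$,
$$\|\xi_\alpha^+\|_P^2=\int_M\xi_\alpha^+WP-\sum_{\beta\ne\alpha}\iint\xi_\alpha^+\xi_\beta\Psi^2. \tag{5.2}$$
Fix $\beta\ne\alpha$ and use the coordinates (3.1). Apply (5.1) to $\Psi$ as a function of $y'$, with $y,z,Y$ fixed. The factor $\xi_\alpha^+$ is nonnegative and depends only on $y$. Multiplying by it and integrating, we get
$$-\iint\xi_\alpha^+\xi_\beta\Psi^2\le C\iint\xi_\alpha^+\Psi\Big(\frac{|\nabla\Psi|^2}\Psi+\Psi\Big)\le C\|\xi_\alpha^+\|_P\,(D^{1/2}+1).$$
Inserting this in (5.2) gives $\|\xi_\alpha^+\|_P\le C\Lambda$ for every $\alpha$.

*Step 3: the negative parts.* Pointwise,
$$0\le\xi_\alpha^-\le\sum_\beta\xi_\beta^-=\sum_\beta\xi_\beta^+-W .$$
Step 2 and (4.1) therefore yield
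$$\int_\Omega u_\alpha^2\,(p_\alpha+\varepsilon u_\alpha)=\|\xi_\alpha\|_P^2\le C\Lambda^2. \tag{5.3}$$

*Step 4: removal of the weight.* The weight in (5.3) is nonnegative. Since $p_\alpha\ge\delta$, it is at least $\delta/2$ on the set $\{u_\alpha\ge-\delta/(2\varepsilon)\}$. The integral of $u_\alpha^2$ over this set is thus at most $C\Lambda^2$.

To treat the complement, apply (5.1) with $\beta=\alpha$ and $\phi=(-u_\alpha-\delta/(4\varepsilon))_+$. This gives
$$\Big(\frac\delta{4\varepsilon}-C\Big)\|\phi\|^2\le2\|\nabla u_\alpha\|^2 .$$
For small $\varepsilon$ we deduce $\|\phi\|^2\le C\varepsilon\|\nabla u_\alpha\|^2\le C\Lambda^2$. On the set $\{u_\alpha<-\delta/(2\varepsilon)\}$ we have $|u_\alpha|\le2\phi$. Hence $\|u\|\le C\Lambda$. ∎

### 5.2. A formula for the potentials

As in the one-body problem [12], the potential can be recovered by multiplying the Schrödinger equation by the state. Here the other pairs produce additional terms, which turn out to be more regular than the potential.

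**Lemma 5.2.** *Let $s\ge0$ and $u\in\mathcal U\cap\mathrm H^s$. Then $p[u]\in\mathrm H^{s+2}$ and*
$$u_\alpha\,p_\alpha[u]=\frac{c_\alpha}2\Delta p_\alpha[u]+R_\alpha[u],\qquad R_\alpha[u]\in\mathrm H^{s+1/4}. \tag{5.4}$$
*The corresponding norms of $p[u]$ and $R[u]$ are bounded when $u$ is bounded in $\mathrm H^s$.*

*Proof.* Consider the equation $\Delta\psi_j=(W-E_j)\psi_j$. By Lemma A.2 (i), a bound on $\psi_j$ in $\mathrm H^{t+7/4}$ with $0\le t\le s$ gives a bound in $\mathrm H^{t+2}$. After finitely many steps, $\|\psi_j\|_{\mathrm H^{s+2}}$ is bounded by a polynomial in $|E_j|$. By (3.2), $\Psi$ and $\Phi$ are then bounded in $\mathrm H^{s+2}(M;L^2(M))$.

Regard them as functions of $y=\pi_\alpha(X)$ with values in the $L^2$ space of all the other variables. Lemma A.2 (ii) gives $p[u]\in\mathrm H^{s+2}$. Multiplying the second equation of (3.3) by $\Psi$ and taking the marginal, we obtain (5.4) with
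$$R_\alpha[u]=\mathcal M_\alpha\int_M\big(E\Psi^2+\Psi\Phi-|\nabla\Psi|^2\big)\,dY-\sum_{\beta\ne\alpha}\mathcal M_\alpha\big((u_\beta\circ\pi_\beta)P\big).$$
The first term is bounded in $\mathrm H^{s+1/4}$ by Lemma A.2 (ii) with $a=s+1$.

In the coordinates (3.1), the term indexed by $\beta$ is the scalar product in $\mathcal K=L^2(dy'\,dz\,dY)$ of $f=|u_\beta(y')|^{1/2}\Psi$ and $\operatorname{sgn}(u_\beta(y'))f$. The embedding $\mathrm H^1\subset L^4$ in the variable $y'$ gives
$$\|f\|_{\mathrm H^{s+1}(\Omega;\mathcal K)}\le C\|u_\beta\|^{1/2}\,\|\Psi\|_{\mathrm H^{s+2}(M;L^2(M))}.$$
Lemma A.2 (ii) applies again. ∎

### 5.3. Proof of Theorem 2.1

*Step 1: necessity and uniqueness.* Let $u\in\mathcal U$. Then $P\ge\lambda_0\psi_0^2\ge c>0$ by Lemma 3.3, and $p[u]\in\mathrm H^2$ by Lemma 5.2. So $p[u]\in\mathcal P$.

Injectivity is Henderson's argument. If $p[u]=p[u']$, the two variational principles give $\mathcal E(\Gamma_u)=\mathcal E(\Gamma_{u'})$, and hence $\Gamma_u=\Gamma_{u'}$. The two Hamiltonians then have the same positive ground state, so $W_u-W_{u'}$ is constant. This constant is zero because the means vanish, and $u-u'=\mathcal M(W_u-W_{u'})=0$.

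*Step 2: existence.* Let $p$ be smooth and $\delta$-realizable. By Proposition 5.1, the solutions $u_\varepsilon$ of (4.1) have a weak limit point $u\in\mathcal U$ as $\varepsilon\to0$, with $\|u\|\le C$. Since $p[u_\varepsilon]=p+\varepsilon u_\varepsilon\to p$, Lemma 3.3 (iii) gives $p[u]=p$.

If $p$ is only in $\mathrm H^2$, consider the families $p^t=\mathcal M(e^{t\Delta}\mu)$. They are smooth and $\delta$-realizable, and $\|p^t\|_{\mathrm H^2}\le\|p\|_{\mathrm H^2}$. Their potentials are therefore bounded in $L^2$, and a weak limit point as $t\to0$ produces $p$. This proves bijectivity and (ii).

*Step 3: continuity.* Let $u_k\to u$ in $L^2$. The sequence $p[u_k]$ is bounded in $\mathrm H^2$ and converges to $p[u]$ in $L^1$, hence uniformly. The sequence $R[u_k]$ is bounded in $\mathrm H^{1/4}$, hence relatively compact in $L^2$. By (5.4), so is $\Delta p[u_k]$. Thus $p[u_k]\to p[u]$ in $\mathrm H^2$.

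Conversely, let $p[u_k]\to p[u]$ in $\mathrm H^2$, and let $\mu\ge\delta\,dX$ realize $p[u]$. The measures $\mu+L(p[u_k]-p[u])\,dX$ show that $p[u_k]$ is $\delta/2$-realizable for large $k$. By (ii), $u_k$ is bounded. By Lemma 3.3 (iii) and injectivity, it converges weakly to $u$. Dividing (5.4) by $p_\alpha[u_k]$ shows that $u_k$ is relatively compact in $L^2$, so the convergence is strong.

*Step 4: regularity.* One implication of (iii) is contained in Lemma 5.2. Suppose that $p[u]\in\mathrm H^{s+2}$ and that $u\in\mathrm H^t$ for some $0\le t<s$. The function $1/p_\alpha[u]$ belongs to $\mathrm H^{s+2}$, so it is a multiplier of $\mathrm H^\sigma$ for $0\le\sigma\le s$. Then (5.4) gives $u\in\mathrm H^{\min(s,\,t+1/4)}$. Starting from $t=0$, we reach $\mathrm H^s$ in finitely many steps. ∎

## 6. Reconstruction from the pair density

We now prove Theorem 2.2. Let $w_\varepsilon$ solve (4.1) in setting (B) with $p=\rho_2$. All the associated quantities carry the index $\varepsilon$. In this section, $\mathcal M$ denotes integration in all variables other than $(x,y)=(x_1,x_2)$, including $Y$. Fix $r$ with $1<r\le4/3$ and $r(d-1)<d$.

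*Step 1: compactness.* Since $\Delta\rho_2$ is smooth, (4.3) bounds the right-hand side of (4.4). Hence
$$D_\varepsilon+\|W_\varepsilon\Psi_\varepsilon\|^2+\varepsilon\|w_\varepsilon\|_{\mathrm H^1}^2\le C. \tag{6.1}$$
By (4.3), $w_\varepsilon$ is also bounded in $\mathrm H^{-d-1}(\Omega^2)$. Interpolation gives
$$\varepsilon\|w_\varepsilon\|^2\le C\varepsilon^{1/(d+2)}\to0. \tag{6.2}$$
The kernel $\Psi_\varepsilon$ is symmetric in $(X,Y)$, so it is bounded in $\mathrm H^2(M\times M)$. Along a subsequence, $w_\varepsilon\to w$ in the sense of distributions, $\Psi_\varepsilon\to\Psi$ strongly in $\mathrm H^1$, and
$$\Theta_\varepsilon:=W_\varepsilon\Psi_\varepsilon\rightharpoonup\Theta,\qquad\frac{|\nabla\Psi_\varepsilon|^2}{\Psi_\varepsilon}\rightharpoonup\chi\qquad\text{weakly in }L^2 .$$
The distribution $w$ is symmetric and has zero mean. Moreover,
$$|\nabla\Psi|^2=\chi\Psi,\qquad\mathcal M(\Psi^2)=\rho_2. \tag{6.3}$$

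*Step 2: mixed derivatives of $w$.* Let $\partial$ and $\partial'$ be derivatives with respect to a component of $x$ and of $y$, respectively. Only one pair contributes to $\partial\partial'W_\varepsilon$, which equals $\partial\partial'w_\varepsilon(x,y)$. We apply $\mathcal M$ to the identity
$$P\,\partial\partial'W=\partial\partial'(PW)-\partial(W\partial'P)-\partial'(W\partial P)+W\partial\partial'P$$
for $P_\varepsilon$ and $W_\varepsilon$. This gives
$$(\rho_2+\varepsilon w_\varepsilon)\,\partial\partial'w_\varepsilon=\partial\partial'A_{0,\varepsilon}+\partial A_{1,\varepsilon}+\partial'A_{2,\varepsilon}+A_{3,\varepsilon}, \tag{6.4}$$
where
$$A_{0,\varepsilon}=\mathcal M(\Theta_\varepsilon\Psi_\varepsilon),\qquad A_{1,\varepsilon}=-2\mathcal M(\Theta_\varepsilon\partial'\Psi_\varepsilon),\qquad A_{2,\varepsilon}=-2\mathcal M(\Theta_\varepsilon\partial\Psi_\varepsilon),$$
$$A_{3,\varepsilon}=2\mathcal M\Big(\Theta_\varepsilon\Big(\partial\partial'\Psi_\varepsilon+\frac{\partial\Psi_\varepsilon\,\partial'\Psi_\varepsilon}{\Psi_\varepsilon}\Big)\Big).$$
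By (6.1), $A_{3,\varepsilon}$ is bounded in $L^1$. The other three functions converge as distributions to the same expressions $A_0,A_1,A_2$ formed with $\Theta$ and $\Psi$. By (6.3) and Hölder's inequality,
$$|A_0|\le\mathcal M(\Theta^2)^{1/2}\rho_2^{1/2}\in L^2,\qquad|A_1|,|A_2|\le2\mathcal M(\Theta^2)^{1/2}\mathcal M(\chi^2)^{1/4}\rho_2^{1/4}\in L^{4/3}.$$
The penalization term in (6.4) is
$$\varepsilon w_\varepsilon\partial\partial'w_\varepsilon=\tfrac12\partial\partial'(\varepsilon w_\varepsilon^2)-\varepsilon\,\partial w_\varepsilon\,\partial'w_\varepsilon .$$
Its first part tends to zero as a distribution by (6.2), and its second part is bounded in $L^1$ by (6.1).

We now pass to the limit in (6.4), divide by the smooth positive function $\rho_2$ and use the Leibniz rule. We obtain
$$\partial\partial'w=\partial\partial'B_0+\partial B_1+\partial'B_2+\nu, \tag{6.5}$$
where $B_0,B_1,B_2\in L^{4/3}$ and $\nu$ is a finite measure. These objects depend on the chosen components.

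*Step 3: integrability of $w$.* On $\Omega$, let $G_a=\partial_a\Delta^{-1}$, defined to be zero on constants. The convolution kernel of $G_a$ is $O(|x|^{1-d})$, so it belongs to $L^r$. The operators $G_a\partial_b$ are bounded on $L^r$ by the Calderón–Zygmund theorem, and $\sum_aG_a\partial_a$ subtracts the mean. Hence (6.5) shows that
$$w^\circ:=\sum_{a,b}(G_a\otimes G_b)\,\partial_{x^a}\partial_{y^b}w\in L^r(\Omega^2).$$
Furthermore $w=w^\circ+v(x)+v(y)$, where $v=\int w(\cdot,y)\,dy$ is a zero mean distribution.

To treat $v$, integrate the identity $P\partial W=\partial(PW)-W\partial P$, written for $P_\varepsilon$ and $W_\varepsilon$, over $x_2,\dots,x_N$. We get
$$(N-1)\int_\Omega(\rho_2+\varepsilon w_\varepsilon)\,\partial w_\varepsilon\,dy=\int_\Omega(\partial A_{0,\varepsilon}+A_{2,\varepsilon})\,dy .$$
The term $\varepsilon w_\varepsilon\partial w_\varepsilon=\frac12\partial(\varepsilon w_\varepsilon^2)$ tends to zero by (6.2). Therefore $\int\rho_2\,\partial w\,dy\in W^{-1,r}(\Omega)$. The same holds with $w^\circ$ in place of $w$, and the difference is $(\int\rho_2\,dy)\,\partial v$. It follows that $\nabla v\in W^{-1,r}$ and $v=\sum_aG_a\partial_av\in L^r$. We have proved that $w\in L^r$.

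*Step 4: convergence of the spectral elements.* Set $W=W_w$ and
$$\mathcal D=\Big\{\phi\in\mathrm H^1(M)\cap\mathfrak H:\ \int_M|W||\phi|^2<\infty\Big\},$$
with its natural norm, for which $Q_W$ is continuous. Smooth functions are dense in $\mathcal D$: truncate the real and imaginary parts, then mollify and use dominated convergence.

Let $J=\{0\}$ if $T=0$, and $J=\{0,1,2,\dots\}$ if $T>0$. For each $j\in J$, the eigenvalue $E_{j,\varepsilon}$ is bounded from below by (4.2). It is bounded from above by (4.3) and the min-max principle, applied to a fixed space of smooth symmetric functions.

Lemma 3.1 gives $1\le C\lambda_{0,\varepsilon}^{1-\theta}$. By (2.2), each $\lambda_{j,\varepsilon}$ with $j\in J$ thus stays away from zero. Then (6.1) bounds $\psi_{j,\varepsilon}$ in $\mathrm H^2$. After a diagonal extraction,
$$E_{j,\varepsilon}\to E_j,\qquad\lambda_{j,\varepsilon}\to\lambda_j>0,\qquad\psi_{j,\varepsilon}\to\psi_j\ \text{ in }\mathrm H^1,$$
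where the $\psi_j$ are orthonormal and belong to $\mathrm H^2$.

Since $\lambda_{k,\varepsilon}\le1/k$, Lemma 3.1, (4.2) and (6.1) also give
$$\sum_{j\ge k}\lambda_{j,\varepsilon}\le Ck^{\theta-1},\qquad\sum_j\lambda_{j,\varepsilon}\big(E_{j,\varepsilon}^2+\|\nabla\psi_{j,\varepsilon}\|^4\big)\le C. \tag{6.6}$$
Here we used $\|\nabla\psi\|^2\le\|\Delta\psi\|$ for normalized $\psi$. Consequently $\Gamma=\sum_{j\in J}\lambda_j|\psi_j\rangle\langle\psi_j|$ is a state with pair density $\rho_2$. As $\rho_2$ is bounded, $\int|W|P_\Gamma<\infty$, so every $\psi_j$ belongs to $\mathcal D$.

By (6.2), (6.6) and the Cauchy–Schwarz inequality, we can pass to the limit in
$$\sum_j\lambda_{j,\varepsilon}E_{j,\varepsilon}=K(\Gamma_\varepsilon)+\langle w_\varepsilon,\rho_2\rangle+\varepsilon\|w_\varepsilon\|^2 .$$
This yields
$$\sum_{j\in J}\lambda_jE_j=\sum_{j\in J}\lambda_jQ_W(\psi_j). \tag{6.7}$$

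For $k\in J$ and smooth $\phi\in\mathfrak H$, we have
$$Q_W(\phi)\ge E_k\|\phi\|^2-\sum_{j<k}(E_k-E_j)|(\psi_j,\phi)|^2. \tag{6.8}$$
Indeed, the corresponding inequality holds for every $\varepsilon$ and passes to the limit. By density, (6.8) holds on $\mathcal D$. It gives $Q_W(\psi_k)\ge E_k$, and (6.7) forces equality for every $k\in J$. Thus $\psi_k$ is a case of equality in (6.8), and taking the first variation gives
$$Q_W(\phi,\psi_k)=E_k(\phi,\psi_k)\qquad\text{for all }\phi\in\mathcal D. \tag{6.9}$$

If $T>0$, then $\lambda_j=\lambda_0e^{-(E_j-E_0)/T}$, so $E_j\to\infty$. Inequality (6.8) implies
$$(E_k-E_0)\Big(\|\phi\|^2-\sum_{j<k}|(\psi_j,\phi)|^2\Big)\le Q_W(\phi)-E_0\|\phi\|^2 .$$
Letting $k\to\infty$ shows that $(\psi_j)$ is then an orthonormal basis of $\mathfrak H$.

*Step 5: identification of the state.* Dividing the equation of $\psi_{0,\varepsilon}$ by $\psi_{0,\varepsilon}$ and integrating gives
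$$\|\nabla\log\psi_{0,\varepsilon}\|^2=-E_{0,\varepsilon}\le C .$$
By the Poincaré inequality, $\log\psi_{0,\varepsilon}$ minus its mean converges almost everywhere, along a subsequence, to a function of $\mathrm H^1$. We may also assume that $\psi_{0,\varepsilon}\to\psi_0$ almost everywhere. Since $\psi_0$ is finite and not identically zero, the means have a finite limit. Hence $\psi_0>0$ almost everywhere and $\log\psi_0\in\mathrm H^1$.

Set $b=\nabla\log\psi_0\in L^2$. For smooth $\phi\in\mathfrak H$, test (6.9) with $k=0$ against $|\phi|^2/(\psi_0+\eta)$, and let $\eta\to0$. Dominated convergence gives
$$Q_W(\phi)-E_0\|\phi\|^2=\|\nabla\phi-b\phi\|^2 .$$
The map $\phi\mapsto\nabla\phi-b\phi$ is continuous from $L^2$ to distributions, so the form is closable. By the density in Step 4, its closure extends $Q_W$ on $\mathcal D$. Let $H$ be the associated operator. By (6.9), $H\psi_k=E_k\psi_k$ for $k\in J$, and $E_0$ is the bottom of the spectrum.

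If $H\phi=E_0\phi$, then $\nabla\phi=b\phi\in L^1$. On almost every line parallel to a coordinate axis, $\phi\,e^{-\log\psi_0}$ is then absolutely continuous with zero derivative. So $\phi/\psi_0$ is constant, and $E_0$ is simple.

Thus $\Gamma$ is given by (2.2). Every competitor $\Gamma'$ in (2.1) satisfies $K(\Gamma')+\int WP_{\Gamma'}=\operatorname{Tr}H\Gamma'$ in the sense of forms. The Gibbs or Rayleigh–Ritz principle shows that $\Gamma$ is the unique equilibrium state.

*Step 6: uniqueness of $w$.* Let $w'\in L^1$ be symmetric with zero mean, and suppose that $W'=W_{w'}$ has an equilibrium state $\Gamma'$ with pair density $\rho_2$. Both states are admissible for both potentials, and each potential has the same expectation in the two states. Minimality for $W$ gives $\mathcal E(\Gamma)\le\mathcal E(\Gamma')$, so $\Gamma$ is also an equilibrium state for $W'$.

Let $\varphi$ be smooth, real and symmetric, with $\int\varphi P_\Gamma=0$. For small $|t|$, set $f_t=\sqrt{1+t\varphi}$ and $\Gamma_t=f_t\Gamma f_t$. This is a state with density $(1+t\varphi)P_\Gamma$. The Araki–Lieb–Thirring inequality [1] states that $\operatorname{Tr}(f_t\Gamma f_t)^q\le\operatorname{Tr}(f_t^q\Gamma^qf_t^q)$ for $q\ge1$. The two sides agree at $q=1$, and their right derivatives there give
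$$\operatorname{Tr}\Gamma_t\log\Gamma_t\le\operatorname{Tr}\big(f_t^2\,\Gamma\log\Gamma\big)+\int_MP_\Gamma f_t^2\log f_t^2 .$$
Since $K(\Gamma_t)$ is differentiable in $t$, we have $\mathcal E(\Gamma_t)\le e(t)$ for a differentiable function $e$ with $e(0)=\mathcal E(\Gamma)$.

The two functions $e(t)+t\int W\varphi P_\Gamma$ and $e(t)+t\int W'\varphi P_\Gamma$ are therefore minimal at $t=0$. Hence $\int(W-W')\varphi P_\Gamma=0$ for all such $\varphi$. As $P_\Gamma>0$ almost everywhere, $W-W'$ is constant, and this constant is zero. Integrating $W-W'$ over $x_2,\dots,x_N$ gives $\int(w-w')\,dy=0$. Integrating it over $x_3,\dots,x_N$ then gives $w=w'$. ∎

## Appendix

The first lemma is due to Jüngel and Matthes [9] and to Gianazza, Savaré and Toscani [7]. We include a proof, without regard to the constant.

**Lemma A.1.** *There is $c>0$, depending only on $n$, such that every smooth positive function $f$ on $M$ satisfies*
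$$\int_M\Delta f\Big(\Delta f+\frac{|\nabla f|^2}f\Big)\ge c\int_M\Big(|\nabla^2f|^2+\frac{|\nabla f|^4}{f^2}\Big).$$

*Proof.* Let $\ell=\log f$. The left-hand side equals
$$\frac12\int\Delta(f^2)\,\big(\Delta\ell+|\nabla\ell|^2\big)=-\sum_i\int\partial_i\ell\;\operatorname{div}(f^2\nabla\partial_i\ell)=\int f^2|\nabla^2\ell|^2 .$$
Since $\nabla(f^2)=2f^2\nabla\ell$, another integration by parts gives
$$\int f^2|\nabla\ell|^4=-\frac12\int f^2\operatorname{div}\big(|\nabla\ell|^2\nabla\ell\big)\le\frac{\sqrt n+2}2\int f^2|\nabla^2\ell|\,|\nabla\ell|^2 .$$
By the Cauchy–Schwarz inequality, $\int f^2|\nabla\ell|^4\le C\int f^2|\nabla^2\ell|^2$. It remains to use $\nabla^2f=f(\nabla^2\ell+\nabla\ell\otimes\nabla\ell)$. ∎

**Lemma A.2.** *Consider setting (A).*

*(i) For $s\ge0$,*
$$\|(h\circ\pi_\alpha)f\|_{\mathrm H^s(M)}\le C\|h\|_{\mathrm H^s(\Omega)}\|f\|_{\mathrm H^{s+7/4}(M)}.$$
*The same estimate holds for the product of two functions on $\Omega$.*

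*(ii) Let $\mathcal K$ be a Hilbert space. The pointwise scalar product is bounded from $\mathrm H^a(\Omega;\mathcal K)\times\mathrm H^a(\Omega;\mathcal K)$ to $\mathrm H^{a-3/4}(\Omega)$ if $a\ge1$, and to $\mathrm H^a(\Omega)$ if $a\ge2$.*

*Proof.* For $s=0$, item (i) follows from (3.1) and the embedding $\mathrm H^{7/4}\subset L^\infty$ for Hilbert space valued functions on $\Omega$. The general case reduces to this one. Indeed, one replaces the Fourier coefficients of both factors by their absolute values and uses $(1+|k+l|)^s\le(1+|k|)^s(1+|l|)^s$.

For (ii), replace the Fourier coefficients of both factors by their norms in $\mathcal K$. This reduces the statement to scalar functions with nonnegative Fourier coefficients. Let $\sigma$ be the target exponent. The inequality $(1+|k+l|)^\sigma\le C(1+|k|)^\sigma+C(1+|l|)^\sigma$ reduces it further to $\mathrm H^{a-\sigma}\cdot\mathrm H^a\subset L^2$. This follows from $\mathrm H^{3/4}\subset L^4$ in the first case, and from $\mathrm H^2\subset L^\infty$ in the second. ∎
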